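\documentclass[reqno,11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{hyperref}

\def\<{\langle}
\def\>{\rangle}
\def\punkt{{\mathord{\,\cdot\,}}}
\def\even{{\mathrm{ev}}}
\newcommand\vol{\operatorname{vol}}
\newcommand\Forms{\Lambda^\bullet T^*M}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem*{Dfn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{Remark}[equation]{Remark}

\begin{document}
\title{A Short Proof of Goette's Scalar Curvature Estimate\\
for Parallel Alternating Torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Goette's area-extremality and rigidity theorem for
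manifolds that carry a metric connection with parallel alternating torsion
and nonnegative curvature operator. The curvature identities behind the
estimate are obtained by applying a Weitzenb\"ock formula to the constant
function~$1$. Only the Lichnerowicz formula and the homotopy invariance of
the index are quoted.

Together with the index theorem, the argument also gives the version for
spin maps of nonzero $\hat A$-degree.
\end{abstract}

\maketitle

The scalar curvature of a round sphere cannot be raised without making some
surface in it smaller. This is a theorem of Llarull~\cite{Llarull}, and
Gromov~\cite{Gromov} raised the problem of finding other metrics with this
property. Throughout, $(M,g)$ is a closed connected Riemannian manifold of
dimension~$m$, with Levi-Civita connection~$\nabla$, curvature~$R$, Ricci
tensor~$\rho$ and scalar curvature~$\kappa$. The scalar curvature of a second
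metric~$\bar g$ is written~$\bar\kappa$.

\begin{Dfn}
  Consider all metrics~$\bar g$ on~$M$ that satisfy~$\bar g\ge g$
  on~$\Lambda^2TM$ and~$\bar\kappa\ge\kappa$. If each of them
  has~$\bar\kappa=\kappa$, then~$g$ is {\em area-extremal.} If~$g$ is the
  only one, then~$g$ is {\em strongly area-extremal.}
\end{Dfn}

Goette and Semmelmann~\cite{GS} proved area-extremality for metrics with
nonnegative curvature operator under an index condition, and
Listing~\cite{Listing} weakened the comparison hypotheses. For compact
symmetric spaces, the index condition has recently been removed by Cecchini,
Lockman, Tony and Zeidler~\cite{CLTZ}, and independently by Sun and
Sun~\cite{SS} for semisimple Lie groups. Most normal homogeneous spaces are
not covered by these results. Goette~\cite{Goette} reached all those of equal
rank by working with connections with torsion.

Let~$\nabla'$ be a metric connection on~$TM$ with torsion~$T$. The torsion is
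{\em parallel and alternating\/} if~$\tau=\<T(\punkt,\punkt),\punkt\>$ is a
$\nabla'$-parallel three-form. In this case,
$\ker T=\{\,V\mid\iota_V\tau=0\,\}$ is a $\nabla'$-parallel subbundle of~$TM$.
The {\em curvature operator\/} of~$\nabla'$ is defined by
\begin{equation*}
  \<R'(X\wedge Y),Z\wedge U\>=-\<R'_{X,Y}Z,U\>\;,
\end{equation*}
and it is {\em nonnegative\/} if it is symmetric and positive semidefinite.

\begin{thm}[Goette, {\cite[Theorem~2]{Goette}}]\label{MainThm}
  Suppose that~$(M,g)$ carries a metric connection~$\nabla'$ whose torsion is
  parallel and alternating and whose curvature operator is nonnegative.
  If~$\Forms$ has a $\nabla'$-parallel Dirac subbundle of nonzero index,
  then~$g$ is area-extremal. It is strongly area-extremal if in addition one
  of the following holds.
  \begin{enumerate}
  \item\label{CondT} $T\ne0$, and~$\rho$ is positive definite on~$\ker T$.
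  \item\label{CondRic} $\rho>0$ and~$2\rho-\kappa\,g<0$.
  \end{enumerate}
\end{thm}

The index is an integer if~$m$ is even and an integer mod~$2$ if~$m=4k+1$, see
Section~\ref{IndexSect}. Both cases are proved in Section~\ref{ProofSect}.
No spin structure on~$M$ is needed. In Section~\ref{MapSect}, we carry the
proof over to maps.

\begin{thm}[Goette, {\cite[Theorem~4]{Goette}}]\label{MapThm}
  Let~$(M,g)$ and~$\nabla'$ be as in Theorem~\ref{MainThm}, with~$M$ oriented
  and~$\chi(M)\ne0$. Let~$(N,\bar g)$ be closed, connected and oriented, and
  let~$f\colon N\to M$ be a smooth spin map of nonzero $\hat A$-degree.
  If~$\bar g\ge f^*g$ on~$\Lambda^2TN$ and~$\bar\kappa\ge\kappa\circ f$,
  then~$\bar\kappa=\kappa\circ f$. Under condition~\eqref{CondT}
  or~\eqref{CondRic}, the map~$f$ is then a Riemannian submersion.
\end{thm}

\begin{rem}
  The only earlier proof of Theorem~\ref{MainThm} that we know of is the
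  original one. It expresses~$R'$ through~$R$, $T$ and~$\nabla T$, and uses
  this to expand two quartic Clifford polynomials, one of them weighted by the
  eigenvalues of~$g$ relative to~$\bar g$
  \cite[Lemma~1.2, Proposition~4.3]{Goette}.

  We keep Goette's Dirac operator and arrive at his formula for its square
  \cite[(7.1)]{Goette}, but we need neither of these steps. The point is that
  the general Weitzenb\"ock formula can be used twice. For~$\bar g=g$, the
  constant function~$1$ is a parallel twisted spinor. Applied to this section,
  the formula becomes an equation between differential forms. Its part of
  degree zero identifies the constant in the estimate as~$\kappa$. Its part of
  degree four is a relation among wedge products and~$d\tau$. Such a relation
  does not refer to a metric, so it cancels the quartic terms for
  every~$\bar g$ at once.

  The equality case needs no formula for~$R-R'$ either, because~$\nabla$
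  and~$\nabla'$ agree on sections of~$\ker T$. One argument covers
  conditions~\eqref{CondT} and~\eqref{CondRic}, including the case~$T=0$,
  which~\cite{Goette} takes from~\cite{GS}. B\"ar's theorem on the zeros of
  harmonic spinors is not used, and the Weitzenb\"ock formula with torsion is
  proved rather than quoted.
\end{rem}

\begin{rem}
  Several ingredients are borrowed. Twisting with the spinors of~$g$ and
  completing a square goes back to~\cite{Llarull} and~\cite{GS}. For~$T=0$,
  Listing~\cite[Section~2]{Listing} wrote this step in terms of two-forms and
  their wedge squares, as we do. Lemma~\ref{SquareLemma} is well known,
  see~\cite{FI} and~\cite{AF}. Lemma~\ref{BLWLemma} is a case of a formula of
  Bismut~\cite{Bismut}, see also~\cite[Theorem~6.2]{AF}. Friedrich and
  Ivanov~\cite{FI} derive curvature identities by inserting a parallel spinor
  into such a formula when one exists; our observation is that the twisted
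  spinor~$1$ always exists and is enough here. The identities in
  Proposition~\ref{OneProp} are themselves known, see~\cite{FI}, and
  \cite{Kostant} for the homogeneous case. The first has the shape of the
  heterotic Bianchi identity, which plays a similar role in~\cite{CMTW}.
  The two cases in our rigidity argument also appear in~\cite[Lemma~4.1]{SS}
  for Lie groups.
\end{rem}

\section{Parallel Torsion in the Clifford Algebra}\label{CliffordSect}

We fix notation and compute the square of a three-form.
We use~$g$ to identify vectors with one-forms and~$\Forms$ with the Clifford
algebra bundle, so that~$v\alpha=v\wedge\alpha-\iota_v\alpha$. Juxtaposition
always means this Clifford product. Let~$e_1$, \dots, $e_m$ be a local
$g$-orthonormal frame and put~$\iota_i=\iota_{e_i}$. The
monomials~$e_I=e_{i_1}\cdots e_{i_p}$ with~$I=\{i_1<\dots<i_p\}$ are
orthonormal. Multiplication by a $p$-form, from either side, is skew-adjoint
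for~$p=1$, $2$ and selfadjoint for~$p=3$. For a vector~$v$, a
two-form~$\omega$ and a three-form~$\sigma$, the Clifford relations give
\begin{equation}\label{Rules}
  \omega^2=\omega\wedge\omega-|\omega|^2\;,\qquad
  [\omega,v]=2\iota_v\omega\;,\qquad
  v\sigma+\sigma v=-2\iota_v\sigma\;,\qquad
  \sum_ie_i\,\iota_i\sigma=3\sigma\;.
\end{equation}

From now on, $\nabla'$ is as in Theorem~\ref{MainThm}. Since~$R'$ is
nonnegative, at each point we can write
\begin{equation*}
  R'=\sum_a\omega_a\otimes\omega_a
\end{equation*}
with finitely many two-forms~$\omega_a$. All sums over~$a$ below are bilinear
in~$\omega_a$. Hence they depend only on~$R'$ and are smooth.
On vector fields, $\nabla'=\nabla+\frac12T$. A derivation of the Clifford
algebra is determined by its values on vectors, so by~\eqref{Rules} we have
on~$\Forms$
\begin{equation}\label{NablaPrime}
  \nabla'_X=\nabla_X+\frac14\,[\iota_X\tau,\punkt]
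  \qquad\text{and}\qquad
  R'_{X,Y}=[\Omega_{X,Y},\punkt]\;,\quad\text{where}\quad
  \Omega_{X,Y}=-\frac12\sum_a\omega_a(X,Y)\,\omega_a\;.
\end{equation}

\begin{Lemma}\label{SquareLemma}
  Every three-form~$\sigma$
  satisfies~$\sigma^2+\sum_i(\iota_i\sigma)^2=-2|\sigma|^2$.
  The torsion form satisfies~$\tau^2=|\tau|^2-d\tau$.
\end{Lemma}

\begin{proof}
  For monomials~$\alpha$, $\gamma$ of degree three, we have
  $\frac12(\alpha\gamma+\gamma\alpha)
  =\<\alpha,\gamma\>-\sum_i\iota_i\alpha\wedge\iota_i\gamma$.
  Indeed, both sides are~$1$ if~$\alpha=\gamma$, and both vanish if~$\alpha$
  and~$\gamma$ share zero or two indices. If they share one index,
  say~$\alpha=e_i\xi$ and~$\gamma=e_i\eta$, both sides are~$-\xi\eta$.
  By bilinearity,
  \begin{equation*}
    \sigma^2=|\sigma|^2-\sum_i\iota_i\sigma\wedge\iota_i\sigma\;.
  \end{equation*}
  The first claim follows from~\eqref{Rules}
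  and~$\sum_i|\iota_i\sigma|^2=3|\sigma|^2$.

  For the second, choose the frame with~$\nabla'e_i=0$ at a given point.
  There, $de_i=\iota_i\tau$ by the definition of torsion, and the coefficients
  of~$\tau$ have vanishing differential since~$\nabla'\tau=0$. Therefore
  $d\tau=\sum_ide_i\wedge\iota_i\tau=\sum_i\iota_i\tau\wedge\iota_i\tau
  =|\tau|^2-\tau^2$.
\end{proof}

\begin{Remark}
  Including symmetry in the definition of nonnegativity is no restriction.
  The tensor~$S_X=\frac12T(X,\punkt)$ is $\nabla'$-parallel,
  so~$R'_{X,Y}=R_{X,Y}+S_{T(X,Y)}-[S_X,S_Y]$, and each of the three terms on
  the right defines a symmetric operator on~$\Lambda^2TM$. We make no further
  use of this formula.
\end{Remark}

\section{The Index Condition}\label{IndexSect}

We spell out the hypothesis of Theorem~\ref{MainThm},
following~\cite[Definition~2.1]{Goette}.
A {\em $\nabla'$-parallel Dirac subbundle\/} is a $\nabla'$-parallel bundle~$W$
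of left ideals in~$\Forms$ or in its complexification.

\begin{Definition}\label{IndexDef}
  The bundle~$W$ has {\em nonzero index\/} in either of the following cases.
  \begin{enumerate}
  \item[(a)] $m$ is even, $W$ is the direct sum of $\nabla'$-parallel
    subbundles~$W^\pm$ that are exchanged by left multiplication with vectors,
    and the Dirac operator~$\Gamma(W^+)\to\Gamma(W^-)$ has nonzero index.
  \item[(b)] $m=4k+1$, $M$ is oriented, $W$ is real, and the kernel of the
    Dirac operator on sections of~$W^\even=W\cap\Lambda^\even T^*M$ has odd
    dimension.
  \end{enumerate}
\end{Definition}

The Dirac operator may be formed with any metric Clifford connection that
preserves~$W^\pm$ or~$W^\even$, respectively. In case~(a), the choice is
irrelevant because the Fredholm index is constant along continuous paths of
elliptic operators. In case~(b), the volume element~$\nu=e_1\cdots e_m$ is odd,
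central and parallel, and~$\nu^2=-1$. So~$\nu$ times the Dirac operator is a
real skew-adjoint elliptic operator on~$W^\even$. Along continuous paths of
such operators, the dimension of the kernel is constant mod~$2$, see~\cite{AS}
or~\cite[Section~III.10]{LM}.

\begin{Remark}
  In~\cite{Goette}, the splitting in~(a) is required to be exchanged by the
  modified Hodge-Dirac operator~$\sum_ie_i\nabla'_{e_i}-\frac12\tau$. This is
  the same as being $\nabla'$-parallel. For if~$\varepsilon$ is the grading
  involution, the requirement reads~$\sum_ie_i(\nabla'_{e_i}\varepsilon)=0$.
  Each~$\nabla'_{e_i}\varepsilon$ anticommutes with left multiplication by
  vectors, so taking the commutator with~$e_j$
  gives~$\nabla'_{e_j}\varepsilon=0$.
\end{Remark}

\section{The Modified Dirac Operator}\label{DiracSect}

We realise Goette's operator on the fixed bundle~$\Forms$.
Let~$\bar g$ be any metric on~$M$, with Levi-Civita connection~$\bar\nabla$.
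Let~$A$ be the $g$-symmetric positive endomorphism of~$TM$
with~$\bar g(AX,AY)=g(X,Y)$. For a differential form~$\alpha$, put
\begin{equation*}
  \bar\alpha=\alpha(A\punkt,\dots,A\punkt)\;.
\end{equation*}
This operation preserves wedge products.
Setting~$\bar c(X)\psi=(A^{-1}X)\,\psi$ makes~$\Forms$ a Clifford module
over~$(M,\bar g)$, on which a form~$\alpha$ acts as left multiplication
by~$\bar\alpha$.

The connection~$A^{-1}\bar\nabla A$ preserves~$g$. Hence
$A^{-1}\bar\nabla_XA=\nabla'_X+[\beta_X,\punkt]$ for a unique one-form~$\beta$
with values in two-forms. It follows that
\begin{equation*}
  \nabla^0_X\psi=\nabla'_X\psi+\beta_X\psi
\end{equation*}
is a metric connection with
$\nabla^0_X(\bar c(Y)\psi)=\bar c(\bar\nabla_XY)\psi+\bar c(Y)\nabla^0_X\psi$.
Write~$\nabla^0_i=\nabla^0_{Ae_i}$, and let~$D_0=\sum_ie_i\nabla^0_i$ be the
Dirac operator of this Clifford connection.

With~$B=d^{\nabla'}\beta+\beta\wedge\beta$, the curvature
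of~$A^{-1}\bar\nabla A$ is~$[\Omega+B,\punkt]$, and that of~$\nabla^0$
is~$\psi\mapsto(\Omega+B)\psi-\psi\Omega$. The first term is thus the spinor
curvature of~$\bar g$, and the twisting curvature
is~$F_{X,Y}\psi=-\psi\,\Omega_{X,Y}$. The Lichnerowicz formula
\cite[Theorem~II.8.17]{LM}, \cite[Proposition~3.18]{Roe} states that
$D_0^2=\nabla^{0*}\nabla^0+\frac{\bar\kappa}4+\sum_{i<j}e_ie_jF_{Ae_i,Ae_j}$,
with adjoints taken over~$(M,\bar g)$. By~\eqref{NablaPrime}, this reads
\begin{equation}\label{Lich}
  \bigl(D_0^2-\nabla^{0*}\nabla^0\bigr)\psi
  =\frac{\bar\kappa}4\,\psi+\frac12\sum_a\bar\omega_a\,\psi\,\omega_a\;.
\end{equation}
Now define a formally selfadjoint operator and a metric connection by
\begin{equation*}
  D\psi=D_0\psi+\frac14\,\bar\tau\,\psi
  \qquad\text{and}\qquad
  \tilde\nabla_X\psi=\nabla^0_X\psi+\frac14\,\overline{\iota_X\tau}\;\psi\;.
\end{equation*}

\begin{Lemma}\label{BLWLemma}
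  For every metric~$\bar g$ and every form~$\psi$,
  \begin{equation*}
    4\bigl(D^2-\tilde\nabla^*\tilde\nabla\bigr)\psi
    =\Bigl(\bar\kappa-\frac12\,|\bar\tau|^2+\overline{d\tau}\Bigr)\psi
      +2\sum_a\bar\omega_a\,\psi\,\omega_a\;.
  \end{equation*}
\end{Lemma}

\begin{proof}
  Let~$\delta$ be the codifferential of~$\bar g$, and compute at a point
  where~$\bar\nabla(Ae_i)=0$. There,
  $\tilde\nabla^*\tilde\nabla=-\sum_i(\nabla^0_i+\frac14\iota_i\bar\tau)^2$.
  The Leibniz rule and~$e_i\bar\tau+\bar\tau e_i=-2\iota_i\bar\tau$ give
  \begin{align*}
    D^2&=D_0^2+\frac14\bigl(\overline{d\tau}+\overline{\delta\tau}\bigr)
      -\frac12\sum_i(\iota_i\bar\tau)\,\nabla^0_i+\frac1{16}\,\bar\tau^2\;,\\
    \tilde\nabla^*\tilde\nabla
    &=\nabla^{0*}\nabla^0+\frac14\,\overline{\delta\tau}
      -\frac12\sum_i(\iota_i\bar\tau)\,\nabla^0_i
      -\frac1{16}\sum_i(\iota_i\bar\tau)^2\;,
  \end{align*}
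  where all forms act from the left. Subtract, and use~\eqref{Lich} and
  Lemma~\ref{SquareLemma} with~$\sigma=\bar\tau$.
\end{proof}

\begin{Lemma}\label{KernelLemma}
  If some~$W$ has nonzero index, then~$\ker D\ne0$ for every metric~$\bar g$.
\end{Lemma}

\begin{proof}
  Follow the operators~$D_0$ of the metrics~$(1-t)g+t\bar g$ from~$t=0$
  to~$t=1$, and then the operators~$D_0+\frac s4\bar\tau$ from~$s=0$ to~$s=1$.
  Each operator on this path is elliptic and equals~$\sum_ie_i\nabla'_{X_i}$,
  for some frame~$X_i$, plus left multiplication by an odd form. So it
  preserves~$\Gamma(W)$. It exchanges~$W^+$ and~$W^-$ in case~(a), and it
  reverses parity and commutes with~$\nu$ in case~(b). After conjugation with
  the square roots of the volume densities, all these operators are formally
  selfadjoint for the same $L^2$-product. By Section~\ref{IndexSect}, the
  index, respectively the index mod~$2$, stays nonzero along the path.
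  Hence~$D$ has a kernel. Since~$D$ is real, the kernel contains a nonzero
  real form.
\end{proof}

\section{Curvature Formulas from the Constant Function}\label{OneSect}

We use Lemma~\ref{BLWLemma} first for~$g$ itself, and then for~$\bar g$.

\begin{Proposition}\label{OneProp}
  We have
  \begin{equation*}
    \sum_a\omega_a\wedge\omega_a=-d\tau
    \qquad\text{and}\qquad
    \kappa=\frac32\,|\tau|^2+2\sum_a|\omega_a|^2\;.
  \end{equation*}
\end{Proposition}

\begin{proof}
  Take~$\bar g=g$. Then~$\beta_X=-\frac14\iota_X\tau$ by~\eqref{NablaPrime},
  so~$\tilde\nabla=\nabla'$, and~$D=\sum_ie_i\nabla'_{e_i}-\frac12\tau$
  by~\eqref{Rules}. The forms~$1$ and~$\tau$ are $\nabla'$-parallel.
  Thus~$\tilde\nabla1=0$ and~$D^21=\frac14\tau^2$, and Lemma~\ref{BLWLemma}
  with~$\psi=1$ says that
  \begin{equation*}
    \tau^2=\kappa-\frac12\,|\tau|^2+d\tau
      +2\sum_a\bigl(\omega_a\wedge\omega_a-|\omega_a|^2\bigr)\;.
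  \end{equation*}
  The left side is~$|\tau|^2-d\tau$ by Lemma~\ref{SquareLemma}. Compare the
  parts of degree four and zero.
\end{proof}

Let~$\bar g$ be arbitrary again, and define a function on~$M$ by
\begin{equation*}
  q=\frac12\bigl(|\tau|^2-|\bar\tau|^2\bigr)
    +\sum_a\bigl(|\omega_a|^2-|\bar\omega_a|^2\bigr)\;.
\end{equation*}

\begin{Corollary}\label{SquaresCor}
  For every form~$\psi$,
  \begin{equation*}
    4\int_M|D\psi|^2\,d\vol_{\bar g}
    =\int_M\Bigl(4|\tilde\nabla\psi|^2
      +\sum_a|\bar\omega_a\psi-\psi\omega_a|^2+|\psi\tau|^2
      +(\bar\kappa-\kappa+q)\,|\psi|^2\Bigr)\,d\vol_{\bar g}\;.
  \end{equation*}
\end{Corollary}

\begin{proof}
  The first identity of Proposition~\ref{OneProp} is preserved
  by~$\alpha\mapsto\bar\alpha$. With~\eqref{Rules} and
  Lemma~\ref{SquareLemma}, it gives
  \begin{equation*}
    \sum_a\bar\omega_a^2=-\overline{d\tau}-\sum_a|\bar\omega_a|^2
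    \qquad\text{and}\qquad
    \sum_a\omega_a^2=\tau^2-|\tau|^2-\sum_a|\omega_a|^2\;.
  \end{equation*}
  Two-forms act skew-adjointly and~$\tau$ acts selfadjointly, so
  \begin{equation*}
    \sum_a|\bar\omega_a\psi-\psi\omega_a|^2+|\psi\tau|^2
    =\Bigl\<\overline{d\tau}\,\psi+2\sum_a\bar\omega_a\psi\omega_a,\,\psi\Bigr\>
      +\Bigl(|\tau|^2+\sum_a|\omega_a|^2+\sum_a|\bar\omega_a|^2\Bigr)|\psi|^2\;.
  \end{equation*}
  By the second identity of Proposition~\ref{OneProp}, the coefficient
  of~$|\psi|^2$ here is~$\kappa-q-\frac12|\bar\tau|^2$. Now pair the formula
  of Lemma~\ref{BLWLemma} with~$\psi$ and integrate.
\end{proof}

\section{Proof of Extremality and Rigidity}\label{ProofSect}

\begin{proof}[Proof of Theorem~\ref{MainThm}]
  Let~$\bar g\ge g$ on~$\Lambda^2TM$ and~$\bar\kappa\ge\kappa$. At a
  point~$p$, choose the frame such that~$Ae_i=\lambda_ie_i$
  with~$\lambda_1\ge\dots\ge\lambda_m$, and
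  put~$\lambda_I=\prod_{i\in I}\lambda_i$. Then
  \begin{equation}\label{qFormel}
    q(p)=\frac12\sum_{|I|=3}(1-\lambda_I^2)\,\<\tau,e_I\>^2
      +\sum_a\sum_{|I|=2}(1-\lambda_I^2)\,\<\omega_a,e_I\>^2\;.
  \end{equation}
  For~$i\ne j$, the bivector~$Ae_i\wedge Ae_j$ has $\bar g$-norm one,
  so~$\lambda_i\lambda_j\le1$. Multiplying three such inequalities
  gives~$\lambda_I\le1$ for~$|I|=3$ as well. Hence~$q\ge0$.

  By Lemma~\ref{KernelLemma}, there is a form~$\psi\ne0$ with~$D\psi=0$. All
  terms on the right in Corollary~\ref{SquaresCor} are nonnegative, so they all
  vanish. In particular~$\tilde\nabla\psi=0$, and~$|\psi|$ is a positive
  constant. It follows that~$\bar\kappa=\kappa$ and~$q=0$. This proves
  area-extremality.

  Now assume condition~\eqref{CondT} or~\eqref{CondRic}. By~\eqref{qFormel}, no
  monomial~$e_I$ with~$\lambda_I<1$ occurs in~$\tau$ or in any~$\omega_a$
  at~$p$.

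  Suppose that~$\lambda_1>1$. Then~$\lambda_j<1$ for all~$j\ge2$.
  So~$\lambda_I<1$ for every triple~$I$, and for every pair~$I$ that does not
  contain~$1$. Thus~$\tau$ vanishes at~$p$, and hence everywhere because it is
  parallel. Therefore~$R=R'$, and
  \begin{equation*}
    \kappa-2\rho(e_1,e_1)=\sum_{i,j\ge2}\<R_{e_i,e_j}e_j,e_i\>
    =\sum_a\sum_{i,j\ge2}\omega_a(e_i,e_j)^2=0\;.
  \end{equation*}
  This violates~\eqref{CondRic}, while~$\tau=0$ violates~\eqref{CondT}.
  So~$\lambda_i\le1$ for all~$i$.

  Suppose that~$\lambda_m<1$. Then~$\lambda_I<1$ whenever~$m\in I$,
  so~$\iota_m\tau=0$ and~$\iota_m\omega_a=0$ for all~$a$. This means
  that~$e_m\in\ker T$ and~$R'_{X,Y}e_m=0$ for all~$X$, $Y\in T_pM$. The
  subbundle~$\ker T$ is $\nabla'$-parallel, and~$\nabla=\nabla'$ on its
  sections. Hence~$R_{X,Y}e_m=0$ as well, and~$\rho(e_m,e_m)=0$. This again
  violates both conditions.

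  We conclude that all~$\lambda_i$ equal~$1$ at every point, that
  is, $\bar g=g$.
\end{proof}

\section{Spin Maps of Nonzero \texorpdfstring{$\hat A$}{A}-Degree}
\label{MapSect}

For Theorem~\ref{MapThm}, we let~$df$ take the place of~$A$.
The map~$f$ is {\em spin\/} if~$w_2(TN)=f^*w_2(TM)$. Its
{\em $\hat A$-degree\/} is~$\deg_{\hat A}f=(\hat A(TN)\smile f^*u)[N]$,
where~$u\in H^m(M)$ satisfies~$u[M]=1$.

\begin{proof}[Proof of Theorem~\ref{MapThm}]
  Since~$\chi(M)$ and~$\deg_{\hat A}f$ are nonzero, $m$ and~$n=\dim N$ are
  even and~$n\ge m$. Since~$f$ is spin, the local complex spinor bundles of~$M$
  and~$N$ combine to a global bundle~$E=\operatorname{Hom}(f^*SM,SN)$. Forms
  on~$N$ act on~$E$ from the left, and forms on~$M$ act from the right.
  Let~$\nabla^0$ be the connection on~$E$ induced by~$\bar\nabla$
  and~$f^*\nabla'$. Its twisting curvature
  is~$F_{X,Y}\psi=-\psi\,\Omega_{df(X),df(Y)}$.

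  Put~$\bar\alpha=f^*\alpha$, $D=D_0+\frac14\bar\tau$
  and~$\tilde\nabla_X=\nabla^0_X+\frac14\iota_X\bar\tau$. Then~\eqref{Lich}
  holds on~$E$. Because~$f^*$ commutes with~$d$ and with wedge products, the
  proofs of Lemma~\ref{BLWLemma} and Corollary~\ref{SquaresCor} apply to
  sections of~$E$, using a $\bar g$-orthonormal frame of~$TN$ and evaluating
  $\kappa$, $\tau$ and~$\omega_a$ along~$f$. Grade~$E$ by the product of the
  two chiralities. By the Atiyah-Singer theorem, the index of~$D$ is
  \begin{equation*}
    \pm\bigl(\hat A(TN)\smile f^*e(TM)\bigr)[N]
    =\pm\chi(M)\,\deg_{\hat A}f\ne0\;,
  \end{equation*}
  because the graded Chern character of~$SM$ is the Euler class~$e(TM)$ up to
  sign. So~$\ker D\ne0$.

  At~$x\in N$, choose an orthonormal coframe~$e_1$, \dots, $e_m$ at~$p=f(x)$
  whose pullbacks are orthogonal, of
  lengths~$\lambda_1\ge\dots\ge\lambda_m\ge0$.
  Then~$\lambda_i\lambda_j\le1$ for~$i\ne j$, and~$q(x)$ is given by the right
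  side of~\eqref{qFormel}. The argument of Section~\ref{ProofSect} does not
  need the~$\lambda_i$ to be positive. It gives~$\bar\kappa=\kappa\circ f$, and
  under condition~\eqref{CondT} or~\eqref{CondRic}
  also~$\lambda_1=\dots=\lambda_m=1$. The latter says that~$f$ is a Riemannian
  submersion.
\end{proof}

\end{document}
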